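\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\dd}{\textup{d}}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\O{\mathcal{O}}
\def\Ex{\mathcal{E}}
\def\eqd{=_{\textup{d}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title{Extreme statistics of subdiffusion from a product rule:\\ An elementary proof of the moment formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When many subdiffusive searchers look for a target, the relevant timescale is often set by the first few arrivals. For searchers governed by a fractional Fokker-Planck equation, Lawley found the leading behavior of every moment of the $k$th fastest first passage time (FPT) as the number of searchers grows. We give a short, self-contained proof of this formula under the same hypotheses. The proof rests on a product rule for small-value probabilities, which holds because a geometric mean lies between a minimum and an arithmetic mean. One application of the rule finds the left tail of the stable law, and a second finds the short-time distribution of the FPT. Two union bounds then give the moments. We use no stable density, Laplace method, Tauberian theorem, or result from extreme value theory.
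\end{abstract}

\section{Introduction}

A particle in a crowded medium, such as the interior of a cell, often has a mean-squared displacement proportional to $t^{\alpha}$ with $\alpha\in(0,1)$ \cite{hofling2013}. This behavior is called subdiffusion, and one of its standard models is the fractional Fokker-Planck equation (FPE) \cite{metzler1999}.

The time $\tau$ that such a searcher needs to find a target is its first passage time (FPT). If many searchers are released together, an event may be triggered by the earliest arrivals \cite{weiss1983,schuss2019}. Let $\tau_{1},\dots,\tau_{N}$ be independent copies of $\tau$, arrange them in increasing order as
\begin{align*}
T_{1,N}\le T_{2,N}\le\dots\le T_{N,N},
\end{align*}
and put $T_{N}:=T_{1,N}$. The main result of Lawley \cite{lawley2020sub} is that, for fixed $k\ge1$ and $m\ge1$,
\begin{align}\label{leading}
\E[(T_{k,N})^{m}]
\sim\bigg(\frac{t_{\alpha}}{(\ln N)^{2/\alpha-1}}\bigg)^{m},
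\qquad
t_{\alpha}:=\Big(\alpha^{\alpha}(2-\alpha)^{2-\alpha}\frac{L^{2}}{4K_{\alpha}}\Big)^{1/\alpha},
\end{align}
as $N\to\infty$. Here $K_{\alpha}$ is the generalized diffusivity, $L$ is a geodesic distance from the starting set to the target, and $f\sim g$ stands for $f/g\to1$. Normal diffusion is the case $\alpha=1$, so the fastest subdiffusive searchers beat the fastest diffusive ones when $N$ is large.

The proof in \cite{lawley2020sub} imports the asymptotics of the one-sided stable density, splits an integral against this density into three ranges, and applies Laplace's method. It then invokes a moment theorem from \cite{lawley2020uni}, which in turn relies on known extreme statistics for the exit time of Brownian motion from an interval.

In this paper, we prove \eqref{leading} without these ingredients. Say that a positive random variable $Z$ has \emph{type} $(a,c)$ if $\ln\P(Z\le z)\sim-a(c/z)^{1/a}$ as $z\to0+$. With this normalization, multiplying independent variables adds their first parameters and multiplies their second parameters. Now $\tau^{\alpha}$ is distributed as the FPT of a normal diffusion times an independent factor $V$. The diffusive FPT has type $(1,L^{2}/(4K_{\alpha}))$ and $V$ has type $(1-\alpha,\alpha^{\alpha})$. Hence $\tau^{\alpha}$ has type
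\begin{align*}
\Big(2-\alpha,\;\alpha^{\alpha}\frac{L^{2}}{4K_{\alpha}}\Big),
\end{align*}
which accounts for the exponent and the constant in \eqref{leading}.

The key step is to obtain the type of $V$ from the same rule. Subadditivity shows that $V$ has type $(1-\alpha,c)$ for some $c$, and a classical factorization of the exponential law then forces $c=\alpha^{\alpha}$.

Section~\ref{prelim} fixes the model and the hypotheses. Section~\ref{short} treats short-time distributions, and section~\ref{extreme} gives the precise form of \eqref{leading} as Theorem~\ref{main}. Section~\ref{examples} contains examples, and section~\ref{discussion} discusses earlier work and the sources of the ideas used here. All proofs are in the Appendix.

\section{Preliminaries}\label{prelim}

For $\alpha\in(0,1)$, let $\{U_{\alpha}(s)\}_{s\ge0}$ be the $\alpha$-stable subordinator. It starts at zero, is right-continuous and strictly increasing, has stationary independent increments, and satisfies
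\begin{align}\label{laplace}
\E[e^{-\lambda U_{\alpha}(s)}]=e^{-s\lambda^{\alpha}},\quad \lambda,s\ge0.
\end{align}
For $\alpha=1$ we set $U_{1}(s)=s$. Writing $\eqd$ for equality in distribution, \eqref{laplace} gives $U_{\alpha}(s)\eqd s^{1/\alpha}U_{\alpha}(1)$, that is,
\begin{align}\label{scaling}
U_{\alpha}(s)^{\alpha}\eqd sV,\quad\text{where }V:=U_{\alpha}(1)^{\alpha}\in(0,\infty).
\end{align}

Let $\{X_{1}(s)\}_{s\ge0}$ be a diffusion independent of $U_{\alpha}$, with forward Fokker-Planck operator $\mathcal{L}$. The subdiffusive searcher is
\begin{align*}
X_{\alpha}(t):=X_{1}(S_{\alpha}(t)),\quad
S_{\alpha}(t):=\inf\{s>0:U_{\alpha}(s)>t\}.
\end{align*}
This is the usual stochastic representation of the fractional FPE $\partial_{t}p_{\alpha}=\mathcal{L}\,{}_{0}D_{t}^{1-\alpha}p_{\alpha}$, where ${}_{0}D_{t}^{1-\alpha}$ is the Riemann-Liouville derivative \cite{magdziarz2007}. As in \cite{lawley2020sub}, we take it as the definition of the searcher.

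Let $\sigma$ be the FPT of $X_{1}$ to a closed target. Since $S_{\alpha}$ is continuous and nondecreasing, $X_{\alpha}$ reaches the target when $S_{\alpha}$ reaches $\sigma$, which happens at time $U_{\alpha}(\sigma-)$. The subordinator almost surely does not jump at the independent time $\sigma$, so the subdiffusive FPT is
\begin{align}\label{tau}
\tau=U_{\alpha}(\sigma).
\end{align}

From now on, $\sigma$ may be any random variable in $[0,\infty]$ that is independent of $U_{\alpha}$, and $\tau$ is defined by \eqref{tau} with $U_{\alpha}(\infty):=\infty$. The two hypotheses on $\sigma$ are those of \cite{lawley2020sub}:
\begin{align}
\lim_{s\to0+}s\ln\P(\sigma\le s)&=-C_{1}\quad\text{for some }C_{1}\in(0,\infty),\label{H1}\\
\P(\sigma>s)&=\O(s^{-r})\quad\text{as }s\to\infty,\text{ for some }r>0.\label{H2}
\end{align}
For diffusive FPTs, $C_{1}=L^{2}/(4K_{\alpha})$ (see section~\ref{examples}).

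\section{Short-time distributions for subdiffusion}\label{short}

\subsection{General product asymptotics}

\begin{definition*}
Let $a,c\in(0,\infty)$. A random variable $Z\in(0,\infty]$ has \emph{type} $(a,c)$ if
\begin{align}\label{type}
\lim_{z\to0+}z^{1/a}\ln\P(Z\le z)=-ac^{1/a}.
\end{align}
\end{definition*}

For a given $a$, any finite negative limit in \eqref{type} corresponds to exactly one $c$. Hypothesis \eqref{H1} says that $\sigma$ has type $(1,C_{1})$.

\begin{lemma}[Product rule]\label{product}
If $Z$ and $Z'$ are independent and have types $(a,c)$ and $(a',c')$, then $ZZ'$ has type $(a+a',cc')$.
\end{lemma}

\subsection{Application to FPTs}

We apply the product rule first to the random clock and then to the FPT.

\begin{lemma}\label{stable}
If $\alpha\in(0,1)$, then $V$ has type $(1-\alpha,\alpha^{\alpha})$.
\end{lemma}

\begin{theorem}\label{fpt}
If $\alpha\in(0,1]$ and \eqref{H1} holds, then $\lim_{t\to0+}t^{\beta}\ln\P(\tau\le t)=-C$, where
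\begin{align}\label{bc}
\beta=\frac{\alpha}{2-\alpha},\quad
C=(2-\alpha)(\alpha^{\alpha}C_{1})^{1/(2-\alpha)}.
\end{align}
\end{theorem}

\subsection{Varadhan's formula for subdiffusion}

The product rule also handles functions that are not distribution functions. The next result is not needed for \eqref{leading}.

\begin{corollary}\label{varadhan}
Let $Z<\infty$ have type $(a,c)$. Let $f:(0,\infty)\to[0,\infty)$ be bounded and measurable, with $s\ln f(s)\to-C_{1}\in(-\infty,0)$ as $s\to0+$. Then
\begin{align*}
\lim_{\eps\to0+}\eps^{1/(1+a)}\ln\E[f(\eps/Z)]=-(1+a)(cC_{1})^{1/(1+a)}.
\end{align*}
\end{corollary}

For example, let $\alpha\in(0,1)$ and let $f(s)$ be the density of $X_{1}(s)$ at a point $x$. Assume that $f$ is bounded and obeys Varadhan's formula $s\ln f(s)\to-C_{1}<0$ \cite{varadhan1967}. By \eqref{scaling},
\begin{align*}
\P(S_{\alpha}(t)\le s)=\P(U_{\alpha}(s)\ge t)=\P(t^{\alpha}/V\le s),
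\end{align*}
so the density of $X_{\alpha}(t)$ at $x$ is $p_{\alpha}(x,t)=\E[f(t^{\alpha}/V)]$. Lemma~\ref{stable} and Corollary~\ref{varadhan} give $t^{\beta}\ln p_{\alpha}(x,t)\to-C$ with $\beta$ and $C$ in \eqref{bc}. This is the subdiffusive Varadhan formula of \cite{lawley2020sub}.

\section{Extreme first passage times of subdiffusion}\label{extreme}

The step from short times to moments does not depend on the model. The following statement is \cite[Theorem~6]{lawley2020sub}, here for all $\beta>0$ and $m>0$.

\begin{theorem}\label{order}
Let $\tau\in[0,\infty]$ be any random variable with $\lim_{t\to0+}t^{\beta}\ln\P(\tau\le t)=-C$, where $\beta,C\in(0,\infty)$. If $\E[T_{N_{0}}]<\infty$ for some $N_{0}$, then for all $k\ge1$ and $m>0$,
\begin{align*}
\E[(T_{k,N})^{m}]\sim\Big(\frac{C}{\ln N}\Big)^{m/\beta}\quad\text{as }N\to\infty.
\end{align*}
\end{theorem}

For subdiffusion, the finiteness assumption follows from \eqref{H2}.

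\begin{lemma}\label{finite}
If \eqref{H2} holds and $0<q<\min\{1,r\}$, then $\tau=U_{\alpha}(\sigma)$ satisfies $\P(\tau>t)=\O(t^{-\alpha q})$ as $t\to\infty$. Consequently, $\E[T_{N}]<\infty$ whenever $N>1/(\alpha\min\{1,r\})$.
\end{lemma}

The choice $q=r/(1+r)$ recovers \cite[Theorem~8]{lawley2020sub}. We can now state the main theorem.

\begin{theorem}\label{main}
Let $\alpha\in(0,1]$ and $\tau=U_{\alpha}(\sigma)$, where $\sigma$ is independent of $U_{\alpha}$ and satisfies \eqref{H1}. Assume \eqref{H2}, or simply that $\E[T_{N}]<\infty$ for some $N$. Then for all $k\ge1$ and $m>0$,
\begin{align*}
\E[(T_{k,N})^{m}]
\sim\bigg(\frac{\big(\alpha^{\alpha}(2-\alpha)^{2-\alpha}C_{1}\big)^{1/\alpha}}{(\ln N)^{2/\alpha-1}}\bigg)^{m}
\quad\text{as }N\to\infty.
\end{align*}
\end{theorem}

\section{Examples}\label{examples}

Theorem~\ref{main} becomes \eqref{leading} once \eqref{H1}--\eqref{H2} are known with $C_{1}=L^{2}/(4K_{\alpha})$. These conditions concern only normal diffusion. Every example in \cite[section~5]{lawley2020sub} is verified through them, so every one is covered. We recall the simplest and the most general.

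\subsection{Pure subdiffusion in one dimension}

Let $X_{1}$ be a Brownian motion with diffusivity $K_{\alpha}$ that starts at $L>0$, and let the target be $(-\infty,0]$. Then $\P(\sigma\le s)=\textup{erfc}(L/\sqrt{4K_{\alpha}s})$. Hence \eqref{H1} holds with $C_{1}=L^{2}/(4K_{\alpha})$ and \eqref{H2} holds with $r=1/2$. This gives \eqref{leading}, and Lemma~\ref{finite} shows that $\E[T_{N}]<\infty$ for $N>2/\alpha$.

\subsection{Variable coefficients, manifolds, and obstacles}

Let the target $\Omega_{\textup{T}}$ be nonempty and equal to the closure of its interior. Let the law of $X_{1}(0)$ have compact support $\Omega_{0}$ disjoint from $\Omega_{\textup{T}}$. Consider either of the following settings, in which $A(x)$ is a symmetric matrix with eigenvalues in a fixed compact subset of $(0,\infty)$.
\begin{enumerate}
\item[(i)] The process solves $\dd X_{1}=b(X_{1})\,\dd s+\sqrt{2K_{\alpha}}\,\Sigma(X_{1})\,\dd W$ in $\R^{d}$, where $W$ is a standard Brownian motion, $b$ is bounded and Lipschitz, $A=\Sigma\Sigma^{\top}$ is Lipschitz, and $\R^{d}\setminus\Omega_{\textup{T}}$ is bounded.
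\item[(ii)] The process lives on a smooth, compact, connected Riemannian manifold and is reflected at the boundary, if there is one. In each chart its generator is $K_{\alpha}\sum_{i,j}\partial_{i}(A_{ij}\partial_{j})$ with $A$ continuous.
\end{enumerate}
Define
\begin{align*}
L:=\inf_{\omega}\int_{0}^{1}\sqrt{\dot{\omega}(u)^{\top}A^{-1}(\omega(u))\dot{\omega}(u)}\,\dd u,
\end{align*}
where $\omega$ ranges over smooth paths in the state space from $\Omega_{0}$ to $\Omega_{\textup{T}}$. In both settings, \eqref{H1} holds with $C_{1}=L^{2}/(4K_{\alpha})$ by \cite[section~III]{lawley2020uni}. Both searches are confined to a bounded region, where $\P(\sigma>s)$ decays exponentially, so \eqref{H2} holds too. These are the same two facts about normal diffusion that \cite{lawley2020sub} takes as given. Theorem~\ref{main} now yields \eqref{leading}.

\section{Discussion}\label{discussion}

We have derived the moment formula \eqref{leading} from the hypotheses \eqref{H1}--\eqref{H2} and the defining properties of the stable subordinator. The formula is due to Lawley, as are Theorems~\ref{fpt} and \ref{order} (Corollary~3 and Theorem~6 of \cite{lawley2020sub}). The later review \cite{lawley2024} also proceeds through the stable density, and \cite{grebenkov2026,lawley2026} examine the physical range of validity of the result. Under a stronger assumption than \eqref{H1}, which specifies the prefactor of $\P(\sigma\le s)$, \cite{lawley2020sub} additionally obtains Gumbel limits and correction terms. Those are separate results, and we have not treated them.

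The ingredients of our argument have precedents. The factorization of a subdiffusive FPT into two independent terms appears, for time-changed L\'{e}vy processes, in \cite[Proposition~1.9]{constantinescu2019}. After taking reciprocals, Lemma~\ref{product} is Theorem~2.1(a) of D\k{e}bicki, Farkas, and Hashorva \cite{debicki2018}, which follows work of Arendarczyk and D\k{e}bicki \cite{arendarczyk2011}. Our lower bound is the one in \cite{debicki2018}. The upper bound there partitions the range of one factor and minimizes over the pieces. We use the inequality of arithmetic and geometric means instead, as in the familiar proof that a product of sub-Gaussian variables is sub-exponential \cite[Lemma~2.7.7]{vershynin2018}.

The statement of Lemma~\ref{stable} is classical. The existence of the limit in its proof is Fekete's subadditivity argument, which Lanford brought into large deviation theory. Cerf and Petit \cite{cerf2011} give a short proof of Cram\'{e}r's theorem along these lines, identifying the limit by convex duality. We identify it through the exponential factorization of Shanbhag and Sreehari \cite{shanbhag1977}. What we add is this way of combining the three ideas, together with direct proofs of Theorem~\ref{order} and Lemma~\ref{finite}.

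One can also reach Theorem~\ref{fpt} by applying de Bruijn's exponential Tauberian theorem \cite[Theorem~4.12.9]{bingham1987} in both directions to $\E[e^{-\lambda\tau}]=\E[e^{-\lambda^{\alpha}\sigma}]$. See \cite{kobayashi2020} for a use of that theorem with inverse subordinators. That route leaves the main difficulty, a lower bound on a probability deduced from its Laplace transform, inside the quoted theorem. In our proof the limit is known to exist beforehand, so no inversion or change of measure is needed.

\section{Appendix}

Throughout, $\Ex$ is an exponential random variable with unit mean, independent of everything else.

\subsection{Proof of the moment formula}

\begin{proof}[Proof of Lemma~\ref{product}]
Put $\xi=(c/Z)^{1/a}$, $\xi'=(c'/Z')^{1/a'}$, and $\zeta=(cc'/(ZZ'))^{1/(a+a')}$. Substituting $z=cx^{-a}$ in \eqref{type} shows that $Z$ has type $(a,c)$ if and only if $\ln\P(\xi\ge x)\sim-ax$ as $x\to\infty$. Likewise $\ln\P(\xi'\ge x)\sim-a'x$, and we must show that $\ln\P(\zeta\ge x)\sim-(a+a')x$.

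Since $\zeta^{a+a'}=\xi^{a}(\xi')^{a'}$, the variable $\zeta$ is a weighted geometric mean of $\xi$ and $\xi'$. Thus
\begin{align*}
\min\{\xi,\xi'\}\le\zeta\le\frac{a\xi+a'\xi'}{a+a'}.
\end{align*}
For $\lambda\in(0,1)$, the tails of $\xi$ and $\xi'$ make $M:=\E[e^{\lambda a\xi}]\,\E[e^{\lambda a'\xi'}]$ finite. Independence and Markov's inequality give
\begin{align*}
\P(\xi\ge x)\,\P(\xi'\ge x)\le\P(\zeta\ge x)\le Me^{-\lambda(a+a')x}.
\end{align*}
Take logarithms, divide by $x$, and let $x\to\infty$ and then $\lambda\to1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{stable}]
By \eqref{scaling},
\begin{align*}
g(s):=\P(U_{\alpha}(s)\le s)=\P(V\le s^{\alpha-1}),
\end{align*}
so $g$ is nonincreasing, and positive for small $s$. If $n$ consecutive increments of $U_{\alpha}$ over intervals of length $u$ are each at most $u$, then $U_{\alpha}(nu)\le nu$. Taking $n=\lceil s/u\rceil$ gives $g(s)\ge g(nu)\ge g(u)^{\lceil s/u\rceil}$. Hence $\liminf_{s\to\infty}s^{-1}\ln g(s)\ge u^{-1}\ln g(u)$ for every $u>0$, and so
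\begin{align*}
\lim_{s\to\infty}s^{-1}\ln g(s)=\sup_{u>0}u^{-1}\ln g(u)>-\infty.
\end{align*}
The limit is negative, because $g(s)\le e^{s/2}\,\E[e^{-U_{\alpha}(s)/2}]=e^{-(2^{-\alpha}-2^{-1})s}$. Setting $z=s^{\alpha-1}$, we conclude that $V$ has type $(1-\alpha,c)$ for some $c\in(0,\infty)$.

To find $c$, note that $\P(\Ex^{-\alpha}\le z)=\exp(-z^{-1/\alpha})$, so $\Ex^{-\alpha}$ has type $(\alpha,\alpha^{-\alpha})$. By Lemma~\ref{product}, $V\Ex^{-\alpha}$ has type $(1,c\,\alpha^{-\alpha})$. On the other hand, \eqref{laplace} gives
\begin{align*}
\P(V\Ex^{-\alpha}\le z)
=\P\big(\Ex\ge z^{-1/\alpha}U_{\alpha}(1)\big)
=\E\big[e^{-z^{-1/\alpha}U_{\alpha}(1)}\big]
=e^{-1/z},
\end{align*}
so $V\Ex^{-\alpha}$ has type $(1,1)$. Therefore $c=\alpha^{\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fpt}]
For $\alpha=1$ the claim is \eqref{H1}. For $\alpha<1$, conditioning on $\sigma$ and using \eqref{scaling} gives $\tau^{\alpha}\eqd\sigma V$ with independent factors. By Lemmas~\ref{product} and \ref{stable}, $\tau^{\alpha}$ has type $(2-\alpha,\alpha^{\alpha}C_{1})$. Now put $z=t^{\alpha}$ in \eqref{type}.
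\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
Write $F(t)=\P(\tau\le t)$ and $G=1-F$. Fix $y>0$ and set $u=y(C/\ln N)^{1/\beta}$. The hypothesis on $F$ gives
\begin{align}\label{count}
NF(u)=N^{1-y^{-\beta}+o(1)}\quad\text{as }N\to\infty.
\end{align}

If $y<1$, then $NF(u)\to0$, and a union bound gives
\begin{align*}
\E[(T_{k,N})^{m}]\ge u^{m}\,\P(T_{N}>u)\ge u^{m}(1-NF(u))\sim u^{m}.
\end{align*}

Now let $y>1$, and fix an integer $n>mN_{0}$. Markov's inequality gives $G(t)^{N_{0}}\le\E[T_{N_{0}}]/t$, so $I:=\int_{0}^{\infty}mt^{m-1}G(t)^{n}\,\dd t$ is finite. If $T_{k,N}>t$, then some $N-k$ of the $N$ times all exceed $t$, and there are $\binom{N}{k}\le N^{k}$ ways to choose them. For $t\ge u$ and $N\ge k+n$, it follows that
\begin{align*}
\P(T_{k,N}>t)\le N^{k}G(t)^{N-k}\le N^{k}e^{-(N-k-n)F(u)}G(t)^{n}.
\end{align*}
Integrating against $mt^{m-1}\,\dd t$, and bounding the probability by $1$ on $[0,u]$, we get
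\begin{align*}
\E[(T_{k,N})^{m}]\le u^{m}+IN^{k}e^{-(N-k-n)F(u)}.
\end{align*}
By \eqref{count}, $(N-k-n)F(u)$ eventually exceeds a positive power of $N$. The last term is therefore $o(1/N)$, and in particular $o(u^{m})$. Letting $y\to1$ in both bounds finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{finite}]
We have $\E[\sigma^{q}]<\infty$ because $q<r$, and $1-e^{-x}\le x^{q}$ for $x\ge0$ because $q<1$. By \eqref{laplace},
\begin{align*}
(1-e^{-1})\,\P(\tau>t)
\le\E[1-e^{-\tau/t}]
=\E[1-e^{-\sigma/t^{\alpha}}]
\le t^{-\alpha q}\,\E[\sigma^{q}].
\end{align*}
Hence $\E[T_{N}]=\int_{0}^{\infty}\P(\tau>t)^{N}\,\dd t$ is finite whenever $N\alpha q>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{fpt} and Lemma~\ref{finite} supply the hypotheses of Theorem~\ref{order}. By \eqref{bc}, $1/\beta=2/\alpha-1$ and $C^{1/\beta}=(\alpha^{\alpha}(2-\alpha)^{2-\alpha}C_{1})^{1/\alpha}$.
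\end{proof}

\subsection{Short-time behavior of densities}

\begin{proof}[Proof of Corollary~\ref{varadhan}]
For $D>0$, let $h_{D}(\eps):=\E[e^{-DZ/\eps}]=\P((D/\Ex)Z\le\eps)$. Since $D/\Ex$ has type $(1,D)$, Lemma~\ref{product} gives
\begin{align*}
\lim_{\eps\to0+}\eps^{1/(1+a)}\ln h_{D}(\eps)=-(1+a)(cD)^{1/(1+a)}.
\end{align*}
Let $0<D_{-}<C_{1}<D_{+}$. By the assumptions on $f$, there are $\delta,M>0$ such that $e^{-D_{+}/s}-1_{\{s\ge\delta\}}\le f(s)\le Me^{-D_{-}/s}$ for all $s>0$. Thus
\begin{align*}
h_{D_{+}}(\eps)-\P(Z\le\eps/\delta)\le\E[f(\eps/Z)]\le Mh_{D_{-}}(\eps).
\end{align*}
The logarithm of $\P(Z\le\eps/\delta)$ is asymptotic to a negative multiple of $\eps^{-1/a}$. Since $1/a>1/(1+a)$, this probability is $o(h_{D_{+}}(\eps))$. Take logarithms, and let $\eps\to0+$ and then $D_{\pm}\to C_{1}$.
\end{proof}

\end{document}
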